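\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{times}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\CA{{\mathcal A}}
\def\CH{{\mathcal H}}
\def\CV{{\mathcal V}}
\def\ts{\otimes}
\def\Tr{\mathop{\mathrm{Tr}}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\title{On a Short Classification of Spin Structures \\ on the Noncommutative Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short, elementary proof of the theorem of Paschke and
Sitarz on the four equivariant spin structures of the noncommutative torus
and their Dirac operators. The proof also shows that the number four counts
real structures up to translation by a half-period.
\end{abstract}

\section{Introduction}

A flat two-torus has four spin structures, and its Dirac spectrum changes
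with the one chosen \cite{Baer}. Paschke and Sitarz \cite[Theorem 2.5]{PS}
obtained the same picture for equivariant real spectral triples on the
noncommutative torus. They solve recurrences for the real structure $J$ and
for the Dirac operator $D$, and get four families of solutions. The spurious
families are removed either by their spectrum or by the Hochschild cycle
condition, the latter using the homology computation of \cite{Wambst}.
Inequivalence is proved by expanding a general intertwiner in a basis.
Venselaar \cite{Ven} extended the classification to $n$-tori, again drawing
on their Hochschild homology. Constructions by deformation and by double
coverings are found in \cite{Dab,CD}.

Here we reach the result, by both routes, through three observations. The
symmetry of second differences forces $D$ to be bounded or linear, so there
are no recurrences to solve and no families to treat in turn. A bounded $D$
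violates the Hochschild condition because of a trace estimate, so no
homology is needed. Finally, the spin structure can be read off the
eigenvalues of two diagonal operators, so no intertwiner has to be computed.

One point of the original statement needs correcting. The phases
$\phi,\psi$ that parametrize $J$ in \cite{PS} are forced to vanish only
modulo $\pi$. The value $\pi$ amounts to composing $J$ with a translation
of the torus by a half-period. Up to such translations there are exactly
four spin structures, namely those listed in \cite{PS}. Up to unitary
equivalence alone there are ten real structures. We prove both counts.

The axioms are those of \cite{Connes95,GBVF}, with equivariance as in
\cite{Sitarz03}. The normal form in Section 2.1 and the equations of
Lemma \ref{eqs} are versions of computations in \cite{PS,Ven}, and the
cycle (\ref{cycle}) is the usual one. The three observations adapt familiar
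devices: the ``centre kills'' argument of group cohomology, averaging over
F{\o}lner sets as in the construction of hypertraces \cite{Connes89}, and
telling modules apart by eigenvalues, as for instance in \cite{BTW}.
No result of these papers is assumed below.

\section{Equivariant triples on the Noncommutative Torus}

\subsection{The representation and the reality operator}

Let $\CA$ be the $*$-algebra generated by unitaries $U,V$ with
$UV=\lambda VU$. We write $\lambda=e^{2\pi i\theta}$ and
$\lambda^t=e^{2\pi i\theta t}$. As in \cite{PS}, $\lambda$ is generic; all
we need, and only for inequivalence, is that $\theta$ be irrational. For
$k\in\Z^2$ and $p,q\in\R^2$ put
$$ u_k=\lambda^{-k_1k_2/2}\,U^{k_1}V^{k_2},\qquad
   \sigma(p,q)=\lambda^{(p_1q_2-p_2q_1)/2}. $$
Then $\sigma$ is an antisymmetric bicharacter, the $u_k$ span $\CA$, and
$u_ku_l=\sigma(k,l)u_{k+l}$, $u_k^*=u_{-k}$.

We use the setting of \cite{PS}. An {\em equivariant real triple} lives on
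an orthogonal sum $\CV=\CV_+\oplus\CV_-$, with grading $\gamma=\pm1$ and
completion $\CH$. Each $\CV_\pm$ carries a $*$-representation of $\CA$ and
is spanned by joint eigenvectors of two symmetric operators
$\delta_1,\delta_2$ with $[\delta_j,u_k]=k_ju_k$. It is irreducible under
$\CA$ and the $\delta_j$ together. Joint eigenvalues are called
{\em weights}. On $\CV$ there are an antiunitary $J$ and a symmetric
$D\neq0$ such that
\begin{equation}
J^2=-1,\quad J\gamma=-\gamma J,\quad J\delta_j=-\delta_jJ,\quad
D\gamma=-\gamma D,\quad D\delta_j=\delta_jD,
\label{ax1}
\end{equation}
and, for $a,b\in\CA$ and $b^o=Jb^*J^{-1}$,
\begin{equation}
[a,b^o]=0,\qquad [[D,a],b^o]=0,\qquad JD=DJ.
\label{ax2}
\end{equation}

\begin{lemma}\label{form}
There are $\epsilon\in\{0,\frac12\}^2$ and an orthonormal basis $e_{p,\pm}$
of $\CV_\pm$, labelled by the weights $p\in\Lambda=\epsilon+\Z^2$, in which
\begin{equation}
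\begin{aligned}
u_k\,e_{p,\pm}&=\sigma(k,p)\,e_{p+k,\pm}, &\qquad
J\,e_{p,\pm}&=\pm w(\pm p)\,e_{-p,\mp},\\
D\,e_{p,+}&=d(p)\,e_{p,-}, &
D\,e_{p,-}&=\overline{d(p)}\,e_{p,+}.
\end{aligned}
\label{normal}
\end{equation}
Here $d,w:\Lambda\to\C$, $|w|=1$ and $w(\epsilon)=1$. Conversely, any such
$\epsilon,d,w$ define operators satisfying (\ref{ax1}).
\end{lemma}

\begin{proof}
Take a unit vector $e\in\CV_\pm$ of some weight $q$. The vectors
$e_{q+k,\pm}=\sigma(q,k)u_ke$ have distinct weights $q+k$, so they are
orthonormal. They obey the first formula, and they span $\CV_\pm$ by
irreducibility. Thus the weights of $\CV_\pm$ are simple and form a coset
of $\Z^2$.

The operator $D\neq0$ is odd and preserves weights, so the two cosets
coincide. Since $J$ reverses weights, this coset satisfies
$\Lambda=-\Lambda$, which gives $\epsilon$. Define $d$ and $w$ by the action
of $D$ and $J$ on $e_{p,+}$. The action on $e_{p,-}$ then follows from the
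symmetry of $D$ and from $J^2=-1$. Multiplying the whole basis by one phase
$z$ replaces $w$ by $\bar z^2w$, so we may take $w(\epsilon)=1$. The
converse is immediate.
\end{proof}

Being a direct sum of hermitian $2\times2$ blocks, $D$ is essentially
selfadjoint, with eigenvalues $\pm|d(p)|$. We write $J_\epsilon$ for the
operator $J$ with $w=1$. In the basis $\lambda^{p_1p_2/2}e_{p,\pm}$ it
becomes the canonical real structure of \cite{PS}, and $d$ is the function
called $d^+$ there.

\subsection{The Dirac operator and the spin structures}

We first turn (\ref{ax2}) into equations for $w$ and $d$.

\begin{lemma}\label{eqs}
The operators (\ref{normal}) satisfy (\ref{ax2}) if and only if
$\chi(k)=w(\epsilon+k)$ is a character of $\Z^2$ and, for all $p\in\Lambda$
and $k,l\in\Z^2$,
\begin{align}
d(p+k+l)-d(p+k)&=\chi(k)^{-2}\bigl(d(p+l)-d(p)\bigr), \label{one}\\
d(-p)&=-\chi(2p)\,d(p). \label{real}
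\end{align}
\end{lemma}

\begin{proof}
The right shifts $r_ke_{p,\pm}=\sigma(p,k)e_{p+k,\pm}$ commute with all
$u_l$. From (\ref{normal}) and $u_k^o=-Ju_{-k}J$ we get
$$ u_k^o\,e_{p,\pm}=\frac{w(\pm(p+k))}{w(\pm p)}\;r_k\,e_{p,\pm}. $$
So $u_k^o$ commutes with all $u_l$ exactly when $w(p+k)/w(p)$ does not
depend on $p$. This holds for all $k$ exactly when $\chi$ is a character,
and then
\begin{equation}
u_k^o=\chi(k)^{\pm1}r_k\quad\hbox{on }\CV_\pm .
\label{right}
\end{equation}
Next, $[D,u_l]e_{p,+}=(d(p+l)-d(p))\,u_le_{p,-}$. Hence
\begin{align*}
[D,u_l]\,u_k^o\,e_{p,+}&=\chi(k)\bigl(d(p+k+l)-d(p+k)\bigr)\,u_lr_ke_{p,-},\\
u_k^o\,[D,u_l]\,e_{p,+}&=\chi(k)^{-1}\bigl(d(p+l)-d(p)\bigr)\,u_lr_ke_{p,-},
\end{align*}
and their equality is (\ref{one}). On $e_{p,-}$ one gets the complex
conjugate equation. Finally,
$$ JD\,e_{p,+}=-w(-p)\overline{d(p)}\,e_{-p,+},\qquad
   DJ\,e_{p,+}=w(p)\overline{d(-p)}\,e_{-p,+}. $$
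As $w(p)=\chi(2p)w(-p)$, their equality is (\ref{real}). Because $J^2=-1$,
the relation $JD=DJ$ passes from $\CV_+$ to $\CV_-=J\CV_+$.
\end{proof}

The phases of \cite{PS} are given by $\chi(k)=e^{i(\phi k_1+\psi k_2)}$.

\begin{lemma}\label{dich}
In an equivariant real triple either $D$ is bounded, or
\begin{equation}
\chi^2=1,\qquad \chi(2\epsilon)=1,\qquad d(p)=\tau_1p_1+\tau_2p_2,
\label{lin}
\end{equation}
with $(\tau_1,\tau_2)\in\C^2\setminus\{0\}$. Conversely, all data
(\ref{lin}) define equivariant real triples.
\end{lemma}

\begin{proof}
Subtract $d(p+l)-d(p)$ from both sides of (\ref{one}). The left side
becomes symmetric in $k$ and $l$, and therefore
$$ \bigl(\chi(k)^{-2}-1\bigr)\bigl(d(p+l)-d(p)\bigr)
  =\bigl(\chi(l)^{-2}-1\bigr)\bigl(d(p+k)-d(p)\bigr). $$
If $\chi(k)^2\neq1$ for some $k$, fix this $k$ and any $p$. The right side
is bounded in $l$, so $d$ is bounded.

If $\chi^2=1$, then (\ref{one}) says that $d(p)=\tau_1p_1+\tau_2p_2+\tau_0$
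for some constants, and $\chi(2p)=\chi(2\epsilon)=\pm1$ for all $p$. With
the minus sign, (\ref{real}) makes $d$ even, hence constant. With the plus
sign it makes $d$ odd, so $\tau_0=0$. Conversely, (\ref{lin}) clearly
implies (\ref{one}) and (\ref{real}).
\end{proof}

In the case (\ref{lin}) the operators
$$ \Gamma_je_{p,+}=\tau_j\,e_{p,-},\qquad
   \Gamma_je_{p,-}=\bar\tau_j\,e_{p,+}\qquad(j=1,2) $$
are odd, commute with $\CA$ and with every $b^o$, and satisfy
\begin{equation}
[D,u_k]=u_k(k_1\Gamma_1+k_2\Gamma_2),\qquad
[\Gamma_1,\Gamma_2]=(\bar\tau_1\tau_2-\tau_1\bar\tau_2)\,\gamma .
\label{cliff}
\end{equation}
In particular all commutators $[D,a]$ are bounded.

Let $\CA$ act on $\CA\ts\CA^o$ by left and right multiplication in the
first factor, and let $a\ts b^o$ act on $\CH$ as $ab^o$. The
{\em Hochschild cycle condition} asks for a finite sum
$c=\sum_i m_i\ts x_i\ts y_i$, with $m_i\in\CA\ts\CA^o$ and
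$x_i,y_i\in\CA$, such that
\begin{gather}
\sum_i\bigl(m_ix_i\ts y_i-m_i\ts x_iy_i+y_im_i\ts x_i\bigr)=0,\label{bd}\\
\sum_i m_i[D,x_i][D,y_i]=\gamma. \label{vol}
\end{gather}

\begin{lemma}\label{hoch}
For an equivariant real triple the following are equivalent:
\begin{itemize}
\item[(a)] $D$ has compact resolvent;
\item[(b)] the Hochschild cycle condition holds;
\item[(c)] (\ref{lin}) holds with $\bar\tau_1\tau_2\neq\tau_1\bar\tau_2$.
\end{itemize}
\end{lemma}

\begin{proof}
Condition (a) means that $|d(p)|\to\infty$ as $|p|\to\infty$. By Lemma
\ref{dich} it forces (\ref{lin}). A real linear map $d:\R^2\to\C$ has this
property on $\Lambda$ exactly when it is injective, since any line has
infinitely many points of $\Lambda$ within distance $1$. So (a) is
equivalent to (c).

Assume (c) and put
\begin{equation}
c=(UV)^*\ts U\ts V-(VU)^*\ts V\ts U. \label{cycle}
\end{equation}
Each of the two tensors contributes
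$U^*\ts U+V^*\ts V-(UV)^*\ts UV$ to (\ref{bd}), so $c$ is a cycle. By
(\ref{cliff}) its image in (\ref{vol}) is $[\Gamma_1,\Gamma_2]$, a nonzero
multiple of $\gamma$. Rescaling $c$ gives (b).

Assume (b), and suppose that $D$ is bounded. Apply the map
$m\ts x\mapsto mD[D,x]$ to (\ref{bd}). The Leibniz rule gives
$$ \sum_i m_i[D,x_i][D,y_i]=\sum_i\bigl[\,y_i,\;m_iD[D,x_i]\,\bigr]. $$
Multiplying by $\gamma$ we obtain $1=\sum_i[y_i,X_i]$ with bounded
operators $X_i$. Let $P_N$ project onto the $e_{p,\pm}$ with $p$ in the
square $[-N,N]^2$. The commutator $[P_N,u_k]$ kills $e_{p,\pm}$ unless
exactly one of $p$ and $p+k$ lies in the square. So $[P_N,y_i]$ has rank
$O(N)$ and norm at most $2\|y_i\|$. For integer $N\to\infty$ this gives the
contradiction
$$ 8N^2\le\Tr P_N=\sum_i\Tr\bigl([P_N,y_i]X_i\bigr)=O(N). $$
Thus $D$ is unbounded and (\ref{lin}) holds. If
$\bar\tau_1\tau_2=\tau_1\bar\tau_2$, then by (\ref{cliff}) both $\Gamma_j$
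commute with the left side of (\ref{vol}), hence with $\gamma$. Being odd,
they vanish, and so does $D$. This is excluded, so (c) holds.
\end{proof}

Call a triple {\em admissible} if it satisfies these equivalent conditions.
For a character $\chi:\Z^2\to\{\pm1\}$ put
$T_\chi e_{\epsilon+k,\pm}=\chi(k)e_{\epsilon+k,\pm}$. Since
$T_\chi u_kT_\chi^{-1}=\chi(k)u_k$, this is a translation of the torus by a
half-period. In the case (\ref{lin}) the function $w$ is even, so
$J=J_\epsilon T_\chi$. By an {\em equivariant spin structure} we mean a
class of the data $(\CH,\CA,\gamma,J)$ of admissible triples, under unitary
equivalence (inducing the identity on $\CA$) and the substitutions
$J\mapsto JT_\chi$. We can now prove the classification.

\begin{theorem}\label{main}
Let $\theta$ be irrational.
\begin{enumerate}
\item The noncommutative torus has exactly four equivariant spin
structures, represented by the $J_\epsilon$, $\epsilon\in\{0,\frac12\}^2$.
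For each of them the admissible Dirac operators are precisely those with
$$ d(p)=\tau_1p_1+\tau_2p_2,\qquad p\in\epsilon+\Z^2,\qquad
   \bar\tau_1\tau_2\neq\tau_1\bar\tau_2 . $$
They have compact resolvent and satisfy the Hochschild cycle condition.
\item The real structures of admissible triples are the ten operators
$J_\epsilon T_\chi$ with $\chi^2=1$ and $\chi(2\epsilon)=1$. No unitary that
intertwines the representations of $\CA$ carries one of them to another. In
particular this holds for the four $J_\epsilon$.
\item The spectrum of $D$ is
$\{\pm|\tau_1p_1+\tau_2p_2|:p\in\epsilon+\Z^2\}$, and it depends on the spin
structure.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemmas \ref{form}--\ref{hoch} give the list of admissible triples. There
are four characters $\chi$ for $\epsilon=0$ and two for each other
$\epsilon$, so ten pairs $(\epsilon,\chi)$ in all. To separate them, note
that (\ref{right}) gives
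$$ U^*U^o\,e_{p,\pm}=\chi(1,0)\,\lambda^{-p_2}\,e_{p,\pm},\qquad
   V^*V^o\,e_{p,\pm}=\chi(0,1)\,\lambda^{p_1}\,e_{p,\pm}. $$
A unitary that intertwines $\CA$ and $J$ preserves the eigenvalues of these
two operators. The substitution $J\mapsto JT_{\chi'}$ changes the operators
only by signs. Since $\lambda$ is not a root of unity, $1$ is an eigenvalue
of $(V^*V^o)^2$ exactly when $\epsilon_1=0$, and of $(U^*U^o)^2$ exactly
when $\epsilon_2=0$. Hence the spin structure determines $\epsilon$, which
proves 1. Given $\epsilon$, the eigenvalues of $U^*U^o$ and $V^*V^o$
determine $\chi$, because $-1$ is not an integer power of $\lambda$. This
proves 2.

The spectrum is read from (\ref{normal}). For every admissible choice of
$\tau_1,\tau_2$ it contains $0$ exactly when $\epsilon=0$. For $\tau_1=1$,
$\tau_2=2i$ all four spectra differ: the least eigenvalue of $|D|$ is
$0,\frac12,1,\frac{\sqrt5}{2}$ for
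$\epsilon=(0,0),(\frac12,0),(0,\frac12),(\frac12,\frac12)$, respectively.
\end{proof}

The simplest of the six additional real structures is
$J_{(0,0)}e^{i\pi\delta_1}$, which has $\phi=\pi$ and $\psi=0$. It meets
every condition imposed in \cite{PS}, with the standard Dirac operator, and
yet it is unitarily equivalent to none of the $J_\epsilon$. So the
conclusion $\phi=\psi=0$ of \cite[Lemma 2.4]{PS} has to be read modulo
$\pi$. Instead of identifying $J$ with $JT_\chi$ one may normalize it by
requiring $U^*U^o=\lambda^{-\delta_2}$ and $V^*V^o=\lambda^{\delta_1}$.
This leaves exactly the four $J_\epsilon$.

\section{Conclusions}

The classification of Paschke and Sitarz rests on one alternative: an
equivariant Dirac operator is either bounded or linear in the derivations.
The compact resolvent condition and the Hochschild cycle condition each
exclude the first possibility, and they select the same operators from the
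second.

The four spin structures are already distinguished by the two commuting
actions of $\CA$ on $\CH$, without reference to $D$ or $\gamma$. The
additional real structures are absent from commutative spin geometry, where
one demands $a^o=a$. For $\theta=0$ that demand is the normalization above.
The axioms (\ref{ax1}) and (\ref{ax2}) contain no substitute for it, which
is why the half-period translations survive.

\end{document}
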